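\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cK{{\mathcal K}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cP{{\mathcal P}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cS{{\mathcal S}}
\newcommand\cX{{\mathcal X}}
\newcommand\cY{{\mathcal Y}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\title{Exact bounds for $t$-intersecting $k$-chain-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of sets is $t$-{\it intersecting} if any two members share at least $t$ elements, and it is $k$-{\it Sperner} if no $k+1$ members form a chain.

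We prove that if $n+t$ is even, then no $t$-intersecting $k$-Sperner family in $2^{[n]}$ is larger than the union of the layers $(n+t)/2,\ldots,(n+t)/2+k-1$. This settles a conjecture of Frankl for all $n$, $t$ and $k$; Balogh, Linz and Patk\'os had proved it for fixed $t,k$ and large $n$. When $n+t$ is odd, we determine the maximum size for $n\ge 4k^3(k+t)$ and for $n\le k(t+1)$. The odd case is not settled between these two bounds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and Notation}

Let $[n]=\{1,\ldots,n\}$ and $[0]=\emptyset$. The family $\binom{[n]}{i}$ of $i$-element subsets of $[n]$ is \emph{layer} $i$ of the power set $2^{[n]}$, and its size is $b_i:=\binom ni$. A binomial coefficient $\binom au$ is zero unless $0\le u\le a$. We abbreviate $A\cup\{i\}$ to $A+i$.

For $\cF\subseteq 2^{[n]}$, put $\cF_i:=\cF\cap\binom{[n]}i$. The \emph{shadow} $\Delta_i\cF$ consists of the $i$-sets contained in a member of $\cF$, and the \emph{shade} $\nabla_i\cF$ consists of the $i$-subsets of $[n]$ containing a member of $\cF$. An \emph{upset} is a family closed under taking supersets in the ground set.

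\begin{defn}
A family $\cF$ is \emph{$k$-Sperner} if it has no members $A_0\subsetneq A_1\subsetneq\cdots\subsetneq A_k$.
\end{defn}

\begin{defn}
Families $\cF$ and $\cG$ are \emph{cross $t$-intersecting} if $|A\cap B|\ge t$ whenever $A\in\cF$ and $B\in\cG$. If this holds with $\cG=\cF$, then $\cF$ is \emph{$t$-intersecting}.
\end{defn}

Throughout, $n,t,k$ are positive integers with $t\le n$, and
\[m:=\left\lfloor\frac{n+t}2\right\rfloor.\]
A $t$-intersecting $k$-Sperner family in $2^{[n]}$ of the largest possible size is called \emph{extremal}.

\subsection{History}
Sperner~\cite{S} showed that no antichain is larger than a middle layer, and Erd\H os~\cite{E} showed that no $k$-Sperner family is larger than the $k$ middle layers together. Milner~\cite{M} added an intersection condition to the first of these results.

\begin{theorem}[Milner]
A $t$-intersecting antichain in $2^{[n]}$ has at most $b_{\lceil (n+t)/2\rceil}$ members.
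\end{theorem}

This gives the extremal size for $k=1$. Frankl~\cite{F90} found it for $t=1$, and in~\cite{F21} he proposed an answer to the general problem for each parity of $n+t$.

\begin{conjecture}[Frankl]\label{conjeven}
For even $n+t$, the union of the layers $m,\ldots,m+k-1$ is extremal.
\end{conjecture}

Frankl verified this for $t\ge n-O(\sqrt n)$. Balogh, Linz and Patk\'os~\cite{BLP} treated the opposite end of the range, using compressions and the cycle method.

\begin{theorem}[Balogh, Linz and Patk\'os]\label{blp}
Conjecture~\ref{conjeven} holds if $t$ and $k$ are fixed and $n$ is sufficiently large.
\end{theorem}

Now let $n+t$ be odd. Every $t$-intersecting family $\cG\subseteq\binom{[n]}m$ gives a $t$-intersecting $k$-Sperner family
\[\cK(\cG):=\cG\cup\bigcup_{i=1}^{k-1}\binom{[n]}{m+i}\cup\left(\binom{[n]}{m+k}\setminus\nabla_{m+k}\cG\right).\]
Frankl's second conjecture says that one of these families is extremal.

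\begin{conjecture}[Frankl]\label{conjodd}
For odd $n+t$, the extremal size is $\sum_{i=1}^kb_{m+i}+g(n,t,k)$, where $g(n,t,k)$ is the maximum of $|\cG|-|\nabla_{m+k}\cG|$ over $t$-intersecting families $\cG\subseteq\binom{[n]}m$.
\end{conjecture}

The natural choices of $\cG$ come from the Frankl families, which appear in the complete intersection theorem~\cite{AK}. Put $R:=(n-t-1)/2$, so that $m=t+R$, and for $0\le r\le R$ let
\[\cS_r:=\{A\subseteq[n]:|A\cap[t+2r]|\ge t+r\},\qquad \cK_r:=\cK\left(\cS_r\cap\tbinom{[n]}m\right).\]
Then $|\cK_r|=\sum_{i=1}^kb_{m+i}+\Phi_r$, where
\[\Phi_r:=\left|\cS_r\cap\tbinom{[n]}m\right|-\left|\cS_r\cap\tbinom{[n]}{m+k}\right|.\]
Balogh, Linz and Patk\'os~\cite{BLP} reported that $\cK_R$ is extremal in some small cases, and conjectured that $\cK_0$ is extremal for large $n$. Yang and Zhang~\cite{YZ} recently disproved this when $(t-1)(k-1)\ge2$, by showing that $|\cK_1|>|\cK_0|$ for $R\ge k$.

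\subsection{New Results}
Our main result removes all restrictions on the parameters from Theorem~\ref{blp}, and so proves Conjecture~\ref{conjeven}.

\begin{theorem}\label{even}
Let $n+t$ be even, and let $\cF\subseteq2^{[n]}$ be $t$-intersecting and $k$-Sperner. Then
\[|\cF|\le\sum_{i=0}^{k-1}\binom n{\frac{n+t}2+i}.\]
For $t\ge2$, equality holds only for the union of the layers $\frac{n+t}2,\ldots,\frac{n+t}2+k-1$.
\end{theorem}

We also solve the odd case for fixed $t,k$ and large $n$. In view of the theorems of Milner and Frankl, we may assume $t,k\ge2$.

\begin{theorem}\label{odd}
Let $t,k\ge2$, let $n+t$ be odd, and put
\[r^*:=\left\lfloor\frac{(t-1)(k-1)}2\right\rfloor.\]
\begin{enumerate}
\item If $n\ge4k^3(k+t)$, then $\cK_{r^*}$ is extremal.
\item If $n\le k(t+1)$, then $\cK_R$ is extremal.
\end{enumerate}
\end{theorem}

Thus Conjecture~\ref{conjodd} holds in both ranges, with $g(n,t,k)=\Phi_{r^*}$ and $g(n,t,k)=\Phi_R$, respectively. Part (1) also confirms the conjecture of Balogh, Linz and Patk\'os for $t=k=2$, the one case with $t,k\ge2$ that was not refuted in~\cite{YZ}.

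\section{Proof of Theorem~\ref{even}}

\subsection{Main ideas}
We compress an extremal family into $k$ layers if $n+t$ is even, and into $k+1$ layers if $n+t$ is odd. The operation that moves the lowest layer upwards is taken from~\cite{BLP}, where it is applied only while it does not shrink the family. We apply it also when it does, and bound the loss by Lubell's chain counting argument~\cite{L}. The loss at layer $i$ is recovered by adding sets to layer $n+t-1-i$; this is the pairing of layers in Katona's proof of his intersection theorem~\cite{K}. The gain covers the loss because the ratio
\[\lambda_a:=\frac{b_{a+k}}{b_a}=\prod_{\ell=1}^k\frac{\max\{0,n-a-\ell+1\}}{a+\ell}\qquad(0\le a\le n)\]
is nonincreasing in $a$.

\subsection{Compression Argument}
In this subsection the parity of $n+t$ is arbitrary. We need the following case of the intersecting shadow theorem~\cite{K}.

\begin{theorem}[Katona]\label{katona}
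If $\cG$ is a $t$-intersecting family of $i$-sets and $i\ge t$, then $|\Delta_{i-t+1}\cG|\ge\frac i{i-t+1}|\cG|$.
\end{theorem}

\begin{lemma}\label{up}
Let $0\le i\le n$, and let $\cF\subseteq2^{[n]}$ be a $k$-Sperner family with no member of size less than $i$. There is a family $\cN\subseteq2^{[n]}\setminus\cF$ such that
\begin{enumerate}
\item each $X\in\cN$ contains a member of $\cF_i$ and has $i<|X|\le i+k$;
\item $(\cF\setminus\cF_i)\cup\cN$ is $k$-Sperner;
\item if $i+k\le n$, then $\sum_{X\in\cN}1/b_{|X|}\ge|\cF_i|/b_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cN$ consist of the sets $X\notin\cF$ with $|X|>i$ for which there is a chain
\[F_i\subset F_{i+1}\subset\cdots\subset F_{|X|-1}\subset X,\qquad F_a\in\cF_a.\]
Since $\cF$ is $k$-Sperner, (1) holds.

For (2), take a chain in $(\cF\setminus\cF_i)\cup\cN$ that meets $\cN$, and let $X$ be its largest member in $\cN$. At most $|X|-i$ of its members are subsets of $X$. Replacing these by $F_i,\ldots,F_{|X|-1}$ gives a chain in $\cF$ that is at least as long.

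For (3), consider a maximal chain of $2^{[n]}$ that meets $\cF_i$. Its members of sizes $i,\ldots,i+k$ cannot all lie in $\cF$, and the first one that does not is in $\cN$. A uniformly random maximal chain meets $\cF_i$ with probability $|\cF_i|/b_i$, and it meets $\cN$ with probability at most $\sum_{X\in\cN}1/b_{|X|}$.
\end{proof}

\begin{lemma}\label{down}
Let $j\ge n/2$, and let $\cF\subseteq2^{[n]}$ be a $k$-Sperner family with no member of size greater than $j+k$. There is a family $\cN\subseteq2^{[n]}\setminus\cF$ in the layers $j,\ldots,j+k-1$ such that $(\cF\setminus\cF_{j+k})\cup\cN$ is $k$-Sperner and
\[|\cF_{j+k}|\le\sum_{X\in\cN}\frac{b_{j+k}}{b_{|X|}}.\]
Every term of this sum is less than $1$.
\end{lemma}

\begin{proof}
If $j+k>n$, take $\cN=\emptyset$. Otherwise apply Lemma~\ref{up} to the family of complements, with $i=n-j-k$. The last assertion holds because $n/2\le|X|<j+k$.
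\end{proof}

\begin{lemma}\label{top}
Let $i\le(n+t)/2$. If an extremal family $\cF$ has no member of size less than $i$, then it has no member of size greater than $n+t-i+k-1$.
\end{lemma}

\begin{proof}
Suppose that the largest size in $\cF$ is $j+k$ with $j\ge n+t-i$. Lemma~\ref{down} gives a strictly larger $k$-Sperner family. Its new members have size at least $n+t-i$, and all its members have size at least $i$. Hence it is $t$-intersecting, a contradiction.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{bottom}
Let $\cF$ be an extremal family whose smallest member has size $i<m$. There is a $t$-intersecting $k$-Sperner family $\cF''$ with all members of size at least $i+1$ and with $|\cF''|\ge|\cF|$. The inequality is strict if $t\ge2$.
\end{lemma}

\begin{proof}
Put $j:=n+t-1-i$. Since $t\le i<m$, we have $i<(n+t)/2\le j<n$. In particular, $\lambda_j<1$ and $\lambda_j\le\lambda_i$. By Lemma~\ref{top}, no member of $\cF$ has size greater than $j+k$.

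Let $\cM$ be the family of complements of the sets in $\Delta_{i-t+1}\cF_i$. It lies in layer $j$, and Theorem~\ref{katona} gives
\begin{equation}\label{M}
|\cM|\ge\frac i{i-t+1}|\cF_i|.
\end{equation}
Each set in $\cM$ meets some member of $\cF_i$ in only $t-1$ elements, so it contains no member of $\cF$.

Take $\cN$ from Lemma~\ref{down} and put
\[\cF':=(\cF\setminus\cF_{j+k})\cup\cN\cup\cM.\]
If a chain in $\cF'$ meets $\cM$, then its smallest member is in $\cM$, so the chain lies in the layers $j,\ldots,j+k-1$. Therefore $\cF'$ is $k$-Sperner. Lemma~\ref{down} also gives $|\cF_{j+k}|\le\lambda_j|\cN_j|+|\cN\setminus\cN_j|$, whence
\begin{equation}\label{gain}
|\cF'|-|\cF|\ge|\cM\cup\cN_j|-\lambda_j|\cN_j|\ge(1-\lambda_j)|\cM|.
\end{equation}

The lowest layer of $\cF'$ is still $\cF_i$. Lemma~\ref{up}, applied to $\cF'$, gives a $k$-Sperner family $\cF'':=(\cF'\setminus\cF_i)\cup\cN'$. We claim that $|\cN'|\ge\lambda_j|\cF_i|$. If $i+k>n$, then $\lambda_j=0$. Otherwise, by the unimodality of the binomial coefficients, every $X\in\cN'$ satisfies $b_{|X|}\ge\min\{b_i,b_{i+k}\}\ge\lambda_jb_i$, and the claim follows from Lemma~\ref{up}(3). Combining it with \eqref{gain}, we get
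\[|\cF''|-|\cF|\ge(1-\lambda_j)(|\cM|-|\cF_i|).\]
By \eqref{M}, this is nonnegative, and it is positive if $t\ge2$.

Finally, every member of $\cF''$ has size at least $i+1$, and it either contains a member of $\cF$ or has size at least $j$. As $(i+1)+j=n+t$, the family $\cF''$ is $t$-intersecting.
\end{proof}

Choose an extremal family whose smallest member is as large as possible. Applying Lemma~\ref{bottom}, and then Lemma~\ref{top} with $i=m$, we obtain the following.

\begin{lemma}\label{compress}
Some extremal family lies in the layers $m,\ldots,n+t-m+k-1$. If $t\ge2$, then every extremal family does. \qed
\end{lemma}

\subsection{Proof of Theorem~\ref{even}}
If $n+t$ is even, then the layers in Lemma~\ref{compress} are $m,\ldots,m+k-1$. Their union is itself $t$-intersecting and $k$-Sperner. Hence it is extremal, and for $t\ge2$ it is the only extremal family. \qed

\section{Proof of Theorem~\ref{odd}}

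From now on, $t,k\ge2$ and $n+t$ is odd. We set $\eps:=1/(2k^2)$, $\cS_{-1}:=\emptyset$ and $\Phi_{-1}:=0$.

\subsection{Main ideas}
We pass to a weighted problem and delete the points $n,n-1,\ldots,1$ from the ground set one at a time. A single deletion is modelled on the generating set method of Ahlswede and Khachatrian~\cite{AK}, including the averaging in Rule I below; weighted versions of that method were developed by Bey and Engel~\cite{BE}.

We depart from the method in two ways. First, a deletion is allowed to lose weight. We bound the losses by the differences $\Phi_{r+1}-\Phi_r$, and these telescope. Second, $\Phi_r$ increases again when $r$ is close to $R$, so telescoping alone is not sharp for large $n$. To avoid the losses in this range, we admit sets that need not $t$-intersect one another, and count them with a discount of $\eps$.

\subsection{Reduction to a weighted problem}

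\begin{defn}
Let $0\le s\le n$. A \emph{configuration on $[s]$} is a pair $(\cP,h)$ with the following properties. The function $h:2^{[s]}\to\{0,\ldots,k\}$ is nondecreasing under inclusion, $\cP\subseteq 2^{[s]}$ is an upset contained in $\cQ:=\{A:h(A)>0\}$, and $\cP$ and $\cQ$ are cross $t$-intersecting. The configuration is \emph{pure} if $\cP=\cQ$. Its \emph{weight} is
\begin{align*}
w(\cP,h):={}&\eps\sum_{A\in\cP}\binom{n-s}{m-|A|}\\
&+\sum_{A\in\cQ}\left[(1-\eps)\binom{n-s}{m-|A|}-\binom{n-s}{m+h(A)-|A|}\right].
\end{align*}
\end{defn}

\begin{lemma}\label{weighted}
A pure configuration on $[n]$ has weight at most $\Phi_{r^*}$ if $n\ge4k^3(k+t)$, and at most $\Phi_R$ if $n\le k(t+1)$.
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{odd} using Lemma~\ref{weighted}]
By Lemma~\ref{compress}, an extremal family $\cF$ lies in the layers $m,\ldots,m+k$. For $A\subseteq[n]$, let $h(A)$ be the largest $\ell\ge0$ for which there is a chain
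\[F_m\subset\cdots\subset F_{m+\ell-1}\subseteq A,\qquad F_a\in\cF_a.\]
Then $h$ is nondecreasing and at most $k$, and $\cQ$ is the upset generated by $\cF_m$. So $(\cQ,h)$ is a pure configuration on $[n]$. Its weight is $|\cF_m|-|\cZ|$, where $\cZ:=\{A\in\cQ:|A|=m+h(A)\}$.

The sets of $\cZ$ lie in the layers $m+1,\ldots,m+k$. None of them belongs to $\cF$, since otherwise it would extend its own chain. Thus
\begin{equation}\label{transfer}
|\cF|\le\sum_{i=1}^kb_{m+i}+w(\cQ,h),
\end{equation}
and Lemma~\ref{weighted} gives the result.
\end{proof}

\subsection{Deleting a point}
Fix a configuration $(\cP,h)$ on $[s]$, where $1\le s\le n$. For $i<s$, the $(i,s)$-shift of a family replaces each member $A$ with $s\in A$ and $i\notin A$ by $(A\setminus\{s\})+i$, unless that set is already a member. It preserves the number of sets of each size. It also preserves upsets, inclusions between families, and cross $t$-intersection; see~\cite{F87}.

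Apply such shifts simultaneously to $\cP$ and to the families $\{A:h(A)\ge\ell\}$, $1\le\ell\le k$. This changes neither weight nor purity. Each nontrivial shift lowers the total number of members containing $s$, so the process stops. We may therefore assume that for all $B\subseteq[s-1]$ and $i\in[s-1]\setminus B$,
\begin{equation}\label{stable}
h(B+s)\le h(B+i),\qquad\text{and}\qquad B+s\in\cP\ \Longrightarrow\ B+i\in\cP.
\end{equation}

Define
\begin{align*}
\cX&:=\{B\subseteq[s-1]:B\notin\cP,\ B+s\in\cP\},\\
\cY&:=\{B\subseteq[s-1]:B\notin\cQ,\ B+s\in\cQ\}.
\end{align*}
Call a pair of sets $B,B'$ \emph{critical} if $B\cup B'=[s-1]$ and $|B\cap B'|=t-1$. A choice of $\cX'\subseteq\cX$ and $\cY'\subseteq\cY$ is \emph{admissible} if $\cX'\cap\cY\subseteq\cY'$ and there is no critical pair with $B\in\cX'$ and $B'\in\cY'$.

Put $M:=n-s+1$. For $B\subseteq[s-1]$, write
\[x=x(B):=m-|B|,\qquad c_j:=\binom M{x+j},\qquad\ell:=h(B+s).\]
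Let $\xi$ and $\eta$ be the indicators of $B\in\cX'$ and $B\in\cY'$. The \emph{loss at $B$} is the sum of whichever of the following two terms apply:
\begin{equation}\label{loss}
\begin{aligned}
&\eps\left(\frac xM-\xi\right)c_0&&\text{if }B\in\cX,\\
&(1-\eps)\left(\frac xM-\eta\right)c_0-\left(\frac{x+\ell}M-\eta\right)c_\ell&&\text{if }B\in\cY.
\end{aligned}
\end{equation}

\begin{lemma}\label{delete}
For every admissible choice, there is a configuration $(\cP',h')$ on $[s-1]$ such that $w(\cP,h)-w(\cP',h')$ is at most the sum of the losses. If $(\cP,h)$ is pure and $\cX'=\cY'$, then $(\cP',h')$ is pure.
\end{lemma}

\begin{proof}
Let $\cP':=(\cP\cap2^{[s-1]})\cup\cX'$. For $B\subseteq[s-1]$, put $h_0:=h(B)$ and $h_1:=h(B+s)$. Define $h'(B):=h_1$ if $B\in\cY'$, or if $B\in\cQ$ and $2x+h_0+h_1\ge M$. In all other cases put $h'(B):=h_0$. The support of $h'$ is $\cQ':=(\cQ\cap2^{[s-1]})\cup\cY'$. This gives the assertion on purity, and $\cP'\subseteq\cQ'$ follows from $\cX'\cap\cY\subseteq\cY'$.

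By \eqref{stable}, $h'(B)\le h(B+s)\le h(B+i)\le h'(B+i)$ for $i\in[s-1]\setminus B$. So $h'$ is nondecreasing, and in the same way $\cP'$ is an upset.

Let $B\in\cP'$ and $B'\in\cQ'$. Then $B+s\in\cP$ and $B'+s\in\cQ$, so $|B\cap B'|\ge t-1$. Suppose that equality holds. Then $B\notin\cP$ and $B'\notin\cQ$, so $B\in\cX'$ and $B'\in\cY'$. If some $i\in[s-1]$ were outside $B\cup B'$, then $B+i\in\cP$ and $B'+s\in\cQ$ would share only $t-1$ points. Hence the pair is critical, contrary to admissibility. Thus $(\cP',h')$ is a configuration.

It remains to compare the contribution of $B$ and $B+s$ to the old weight with the contribution of $B$ to the new one. If $B\in\cP$, then the contribution to the first sum in the weight is unchanged, by Pascal's identity. If $B\in\cQ$, then the same is true of the terms with coefficient $1-\eps$, and the subtracted terms satisfy
\[\binom{M-1}{x+h'(B)}+\binom{M-1}{x-1+h'(B)}\le\binom{M-1}{x+h_0}+\binom{M-1}{x-1+h_1}.\]
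Indeed, if $2x+h_0+h_1\ge M$, then $\binom{M-1}{x+h_1}\le\binom{M-1}{x+h_0}$, and otherwise $\binom{M-1}{x-1+h_0}\le\binom{M-1}{x-1+h_1}$. The remaining changes come from $\cX$ and $\cY$. They are exactly the terms in \eqref{loss}, because $\binom{M-1}{x+j-1}=\frac{x+j}Mc_j$.
\end{proof}

We choose $\cX'$ and $\cY'$ at random. To \emph{select} a set means to put it in $\cX'$ if it belongs to $\cX$, and in $\cY'$ if it belongs to $\cY$. A critical pair has $|B|+|B'|=s+t-2$, that is, $x(B)+x(B')=M$. Call $B$ \emph{central} if $x(B)=M/2$. No critical pair consists of a central and a noncentral set, so the two kinds can be treated separately.

For each integer $x<M/2$, we do the following. With probability $\max\{0,x/M\}$, select all sets with $x(B)=x$ and none with $x(B)=M-x$. Otherwise do the opposite. Both members of a critical pair are then never selected together.

\begin{lemma}\label{noncentral}
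The expected loss at a noncentral set is at most $0$.
\end{lemma}

\begin{proof}
The set is selected with probability $q$, where $q$ is the point of $[0,1]$ nearest to $x/M$. If $c_0\ne0$, then $q=x/M$. If $c_\ell\ne0$, then $x+\ell\ge0$, so $q\le(x+\ell)/M$. Now take expectations in \eqref{loss}.
\end{proof}

Central sets exist only if $s=t+2r+2$ with $-1\le r\le R-1$. They have size $t+r$, and for them
\[x=R-r=\frac{n-s+1}2,\qquad c_j=\binom{2x}{x+j}.\]
Put
\[p:=\frac{r+1}{s-1},\qquad\beta:=\frac12-p=\frac{t-1}{2(s-1)}.\]
A central set avoids a uniformly random point $i\in[s-1]$ with probability $p$. We use three rules for the central sets.

\begin{itemize}
\item \emph{Rule I.} Select the sets that avoid the random point $i$.
\item \emph{Rule II.} Follow Rule I on $\cX\cap\cY$. Select every set of $\cX\setminus\cY$ and no set of $\cY\setminus\cX$.
\item \emph{Rule III.} Put no set in $\cX'$, and put every set of $\cY$ in $\cY'$.
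\end{itemize}

Each rule gives an admissible choice. For Rule III this is immediate, and for Rule I it holds because two sets avoiding $i$ do not cover $[s-1]$. For Rule II we must also consider $B\in\cX\setminus\cY$ and $B'\in\cX\cap\cY$. Here $B\in\cQ$ and $B'+s\in\cP$, so $|B\cap B'|\ge t$ and the pair is not critical.

If a central set is put in $\cX'$ with probability $q$ and in $\cY'$ with probability $q'$, then the expectations of the two terms in \eqref{loss} are
\begin{equation}\label{central}
\eps\left(\tfrac12-q\right)c_0\qquad\text{and}\qquad\left(\tfrac12-q'\right)\bigl((1-\eps)c_0-c_\ell\bigr)-\frac\ell{2x}c_\ell.
\end{equation}
In particular, under Rule I or Rule II the expected loss at a central set of $\cX\cap\cY$ is
\[D_r(\ell):=\beta(c_0-c_\ell)-\frac\ell{2x}c_\ell.\]

\subsection{Proof of Lemma~\ref{weighted}}
We keep the notation for central sets. We begin with two estimates on binomial coefficients; the second was used in~\cite{YZ} to compare $\cK_1$ with $\cK_0$.

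\begin{fact}\label{binom}
For $\ell\ge1$ we have $c_\ell\ge(1-\ell^2/x)c_0$ and $c_0\ge(1+\ell^2/x)c_\ell$.
\end{fact}

\begin{proof}
Both are trivial if $\ell>x$. Otherwise
\[\frac{c_\ell}{c_0}=\prod_{j=1}^\ell\left(1-\frac{2j-1}{x+j}\right),\qquad\frac{c_0}{c_\ell}=\prod_{j=1}^\ell\left(1+\frac{2j-1}{x-j+1}\right),\]
and the bounds follow from $\sum_{j=1}^\ell(2j-1)=\ell^2$.
\end{proof}

\begin{lemma}\label{ineq}
For $-1\le r\le R-1$, the following hold.
\begin{enumerate}
\item $\binom{s-1}{t+r}D_r(k)=\Phi_{r+1}-\Phi_r$.
\item $D_r(\ell)\le\max\{0,D_r(k)\}$ for $1\le\ell\le k$.
\item $D_r(k)\ge0$ if $r<r^*$ or $x<k$.
\item $D_r(k)\le0$ if $r\ge r^*$, $x>2k^2$ and $n\ge4k^3(k+t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a_j:=\left(\beta+\frac j{2x}\right)c_j$, so that $D_r(\ell)=a_0-a_\ell$.

For (1), the sets of $\cS_{r+1}\setminus\cS_r$ are those that have $t+r-1$ points in $[s-2]$ and contain both $s-1$ and $s$. The sets of $\cS_r\setminus\cS_{r+1}$ are those that have $t+r$ points in $[s-2]$ and contain neither. So in layer $m+j$, the size of $\cS_{r+1}$ minus the size of $\cS_r$ is
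\begin{align*}
&\binom{s-2}{t+r-1}\binom{2x-1}{x+j-1}-\binom{s-2}{t+r}\binom{2x-1}{x+j}\\
&\qquad=\binom{s-1}{t+r}\left[(1-p)\frac{x+j}{2x}-p\,\frac{x-j}{2x}\right]c_j=\binom{s-1}{t+r}a_j.
\end{align*}
Subtracting the case $j=k$ from the case $j=0$ gives (1).

For (2), the sequence $a_j$ is positive and log-concave for $0\le j\le x$, and it vanishes for $j>x$. Hence it is unimodal, and $a_\ell\ge\min\{a_0,a_k\}$.

For (3), if $x<k$, then $c_k=0$ and $D_r(k)=\beta c_0>0$. Next, $r<r^*$ is equivalent to $s-1\le k(t-1)$, that is, to $2\beta k\ge1$. In this case Fact~\ref{binom} gives $D_r(k)\ge\frac k{2x}(2\beta k-1)c_k\ge0$.

For (4), Fact~\ref{binom} gives
\[D_r(k)\le\frac k{2x}\left(2\beta k+\frac{k^2}x-1\right)c_0.\]
If $s-1\ge2kt$, then both $2\beta k$ and $k^2/x$ are at most $1/2$. If $s-1<2kt$, then $2x=n-(s-1)\ge2k^3t$, so $k^2/x\le1/(kt)$. Since $r\ge r^*$, we also have $s-1\ge k(t-1)+1$, and thus
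\[1-2\beta k\ge\frac1{k(t-1)+1}\ge\frac1{kt}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{weighted}]
We start with a pure configuration on $[n]$. For $s=n,n-1,\ldots,1$, we shift and then apply Lemma~\ref{delete} to an outcome of the random choice whose total loss is at most its expectation. By Lemma~\ref{noncentral}, only the central sets need to be considered.

First use Rule I at every step. The configuration stays pure, so $\cX=\cY$. By Lemma~\ref{ineq}(1) and (2), the step $s=t+2r+2$ loses at most $\max\{0,\Phi_{r+1}-\Phi_r\}$. A pure configuration on $[0]$ has $\cQ=\emptyset$ and weight $0$. Hence, for every $n$, the initial weight is at most
\begin{equation}\label{general}
\sum_{r=-1}^{R-1}\max\{0,\Phi_{r+1}-\Phi_r\}.
\end{equation}
If $n\le k(t+1)$, then $R\le r^*+k-1$, so every $r$ satisfies $r<r^*$ or $x<k$. By Lemma~\ref{ineq}(3), the sum \eqref{general} then equals $\Phi_R$, as required.

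Now let $n\ge4k^3(k+t)$, so that $r^*<R$. We claim that the rules can be mixed so that the expected loss at each central set is at most $D_r(k)$ if $r<r^*$, and at most $0$ if $r\ge r^*$. By Lemma~\ref{ineq}(3), a nonpositive loss always meets this requirement. Note that
\begin{equation}\label{beta}
x\le2k^4\quad\Longrightarrow\quad s-1=n-2x\ge4k^3t\quad\Longrightarrow\quad2\beta\le\frac1{4k^3}.
\end{equation}

\emph{Case 1: $x\le2k^2$.} Use Rule II or Rule III, each with probability $1/2$. A set of $\cX\setminus\cY$ has $q=1/2$, and a set of $\cY\setminus\cX$ has $q'=1/2$. By \eqref{central}, their expected losses are at most $0$. A set of $\cX\cap\cY$ has $q=p/2$ and $q'=(1+p)/2$, so its expected loss is
\[\frac12\left(\eps c_0-p(c_0-c_\ell)-\frac\ell xc_\ell\right).\]
This is at most $0$, since $\ell/x\ge\eps$ and, by \eqref{beta}, $p\ge1/4\ge\eps$.

\emph{Case 2: $x>2k^2$.} Use Rule II with probability $\zeta:=\beta/(1-p)\le2\beta\le 1$, and Rule I otherwise. A set of $\cX\cap\cY$ has expected loss $D_r(\ell)$, which satisfies the claim by Lemma~\ref{ineq}(2)--(4). A set of $\cX\setminus\cY$ has $q=\zeta+(1-\zeta)p=1/2$, so its expected loss is $0$. A set of $\cY\setminus\cX$ has $q'=(1-\zeta)p=1/2-\zeta$, so its expected loss is
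\begin{equation}\label{last}
\zeta\bigl((1-\eps)c_0-c_\ell\bigr)-\frac\ell{2x}c_\ell.
\end{equation}
If $x\ge2k^4$, then $c_\ell\ge(1-\eps)c_0$ by Fact~\ref{binom}, and \eqref{last} is at most $0$. If $x<2k^4$, then Fact~\ref{binom} gives $c_0-c_\ell\le\ell^2c_0/x$ and $c_\ell\ge c_0/2$. So \eqref{last} is at most $\frac\ell x\left(\zeta\ell-\frac14\right)c_0$, which is negative by \eqref{beta}. This proves the claim.

By the claim and Lemma~\ref{ineq}(1), the total loss over all steps is at most
\[\sum_{r=-1}^{r^*-1}(\Phi_{r+1}-\Phi_r)=\Phi_{r^*}.\]
The final configuration on $[0]$ need not be pure, but it has $\cP=\emptyset$. Its weight is therefore either $0$ or $(1-\eps)b_m-b_{m+\ell}$ for some $1\le\ell\le k$. Since $m\ge n/2\ge2k^3(k+t)$, we have
\[\frac{b_{m+\ell}}{b_m}=\prod_{j=1}^\ell\left(1-\frac{t+2j-2}{m+j}\right)\ge1-\frac{k(t+k-1)}m\ge1-\eps.\]
So the final weight is at most $0$, and the initial weight is at most $\Phi_{r^*}$.
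\end{proof}

{\bf Remark.} The bounds \eqref{transfer} and \eqref{general} hold for every $n$ with $n+t$ odd. They show that the largest $\cK_r$ is extremal whenever the sequence $\Phi_0,\ldots,\Phi_R$ is unimodal. Unimodality fails in general, because $\Phi_{r+1}>\Phi_r$ whenever $R-r<k$. For $k(t+1)<n<4k^3(k+t)$, we do not know whether one of the families $\cK_r$ is always extremal.

\end{document}
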